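\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Lin}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\baselineskip 16 pt

\title[Riesz operators and inessential perturbations]
{Riesz operators and inessential perturbations:\\
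a counterexample to Smyth's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47B06, 47A55, 46B28}

\begin{abstract}
There is an operator $T$ on a separable complex Banach space such that
$T^2$ is compact and $T+K$ has infinite spectrum for every inessential
operator $K$. Thus a Riesz operator need not be the sum of an inessential
operator and a quasinilpotent operator. This disproves a conjecture of Smyth.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{S:intro}

The nonzero spectrum of a Riesz operator behaves like that of a compact
operator. The obvious examples are the sums of a compact operator and a
quasinilpotent one, and West~\cite{W} proved in 1966 that on a Hilbert space
there are no others. Davidson and Herrero~\cite{DH} did the same for $c_0$
and for $\ell_p$, $1\leq p<\infty$. On a general Banach space there may be
ideals of Riesz operators that are much larger than the ideal of compact
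operators. The largest is Kleinecke's ideal of inessential
operators~\cite{Kl}, which contains the strictly singular and the strictly
cosingular operators. Smyth's conjecture asserts that West's theorem holds on
every Banach space once the compact summand is allowed to be inessential.

This paper disproves the conjecture. Theorem~\ref{t:main} gives an operator
$T$, with $T^2$ a norm limit of finite rank operators, all of whose
inessential perturbations have infinitely many eigenvalues. One can even
arrange, for a prescribed finite $p$, that these eigenvalues are never
$p$-summable. The same conclusion holds for improjective perturbations, so no
proper operator ideal can take the place of the compact operators in West's
theorem. Theorem~\ref{t:main} is derived from Theorem~\ref{t:ideal}, which
describes all the inessential operators on the underlying space.

The closest earlier result is due to Aznay and Chabbabi~\cite{AC}, who
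recently found a Riesz operator that is not compact plus quasinilpotent.
Their operator is strictly singular, hence itself inessential, and they point
out that it does not decide Smyth's conjecture~\cite[\S2.4]{AC}. We use none
of their theorems, but the overall scheme of our proof is theirs. They also
work with a space that has a quotient map $q$ onto $\ell_2$. They obtain a
$2$-summing estimate on $\ker q$, for compact operators, by computing a trace
after coupling a given finite family with an orthonormal block. They then
move the spectral problem to Hilbert space, with the help of a lifting of
Rademacher sums. Their space, like ours, descends from Pisier's
construction~\cite{P2}.

Two further things are needed for Smyth's conjecture. First, the trace
estimate must say something about every bounded operator, since an
inessential operator need not be compact. This is
Proposition~\ref{p:trace}; the finite-dimensional tools for it are collected
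in Section~\ref{S:tools}. Second, the space must have enough operators to
keep $T$ from being inessential. In Section~\ref{S:space} we arrange that $T$
acts as a $2\times2$ Jordan block on each member of an increasing sequence of
complemented subspaces, whose union is dense in $\ker q$.
Section~\ref{S:ops} shows that on these subspaces every operator is a small
perturbation of an element of a finite-dimensional semisimple algebra. For an
inessential operator that element must be zero.

\section{NOTATION and TERMINOLOGY}

All Banach spaces are complex, and an operator is a bounded linear map. The
operators from $\X$ to $\Y$ form the space $\Lin(\X,\Y)$, and
$\Lin(\X)=\Lin(\X,\X)$. The closed linear span of a family $\{x_i\}$ is
$[x_i]$. We write $H$ for $\ell_2$ and $S_p$ for the Schatten class. The
symbol $\E$ denotes expectation and $\e_1,\e_2,\dots$ are independent
symmetric signs. A finite set always carries the uniform probability.

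An operator $K\in\Lin(\X)$ is
\begin{enumerate}
\item a \textit{Riesz operator} if $\lambda I-K$ is Fredholm for each
$\lambda\neq0$,
\item \textit{inessential} if $I-SK$ is Fredholm for each $S\in\Lin(\X)$,
\item \textit{improjective} (cf.~\cite{Ta}) if the identity of no
infinite-dimensional Banach space factors through $K$.
\end{enumerate}
An operator with compact square is a Riesz operator, and so is the sum of a
Riesz operator and an inessential one. The nonzero eigenvalues of a Riesz
operator $K$, repeated according to algebraic multiplicity, are denoted by
$\lambda_j(K)$.

The \textit{weak $\ell_2$ norm} of $x_1,\dots,x_m$ is the supremum of
$\|\sum c_ix_i\|$ over $\sum|c_i|^2\leq1$. The \textit{$2$-summing norm}
$\pi_2(S)$ is the supremum of $(\sum\|Sx_i\|^2)^{1/2}$ over the finite
families of weak $\ell_2$ norm at most one. Between Hilbert spaces it is the
Hilbert--Schmidt norm. By Pietsch's theorem, a $2$-summing operator defined
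on a subspace of $\Y$ is the restriction of a product $S'A$, where $A$ is a
$2$-summing operator from all of $\Y$ into a Hilbert space
(cf.~\cite[Chapters~2 and~4]{DJT}). The Khintchine--Kahane inequality is used
in the form~\cite{LO}
\begin{equation}
\label{eq:KK}
\Big(\E\Big\|\sum\e_ix_i\Big\|^2\Big)^{1/2}
\leq\sqrt2\;\E\Big\|\sum\e_ix_i\Big\| ,
\end{equation}
which holds in every normed space.

If $b=\{b_i\}$ is a finite family in an $\ell_1$-sum
$(\bigoplus_\gamma H_\gamma)_1$ of Hilbert spaces, put
\[
\sigma(b)=\sum_\gamma\Big(\sum_i\|b_i^\gamma\|^2\Big)^{1/2}.
\]
Here $\ell_1$, and $L_1(\Omega)$ for finite $\Omega$, are regarded as sums of
one-dimensional spaces. By Minkowski's inequality and~\eqref{eq:KK},
\begin{equation}
\label{eq:sigma}
\Big(\sum\|b_i\|^2\Big)^{1/2}\leq\sigma(b)
\leq\sqrt2\;\E\Big\|\sum\e_ib_i\Big\|
\quad\text{and}\quad
\E\Big\|\sum\varphi_ib_i\Big\|\leq\sigma(b),
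\end{equation}
where $\{\varphi_i\}$ is any orthogonal system on a probability space with
$\|\varphi_i\|_2\leq1$.

\section{EIGENVALUES THAT SURVIVE INESSENTIAL PERTURBATIONS}
\label{S:main}

The two main results are the following.

\begin{theorem}
\label{t:main}
Let $4<p<\infty$. There are a separable Banach space $\X$ and an operator
$T\in\Lin(\X)$ such that $T^2$ is a norm limit of finite rank operators and
\[
\sum_j|\lambda_j(T+K)|^p=\infty
\]
for every inessential $K\in\Lin(\X)$. Moreover, every improjective operator
on $\X$ is inessential.
\end{theorem}

\begin{theorem}
\label{t:ideal}
Let $4<p<\infty$ and let $B$ be the diagonal operator on $H$ with entries
$j^{-1/p}$. There are a separable Banach space $\X$, operators
$T\in\Lin(\X)$ and $q\in\Lin(\X,H)$, and a compact operator
$V\in\Lin(H,\X)$ such that
\begin{equation}
\label{eq:rel}
T^2=Vq,\qquad qT=Bq,\qquad TV=VB,\qquad qV=B^2,
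\end{equation}
and $qW\in S_p$ for each $W\in\Lin(H,\X)$. Furthermore, these three
conditions on an operator $K\in\Lin(\X)$ are equivalent.
\begin{enumerate}
\item[\rm(a)] $K$ is inessential.
\item[\rm(b)] $K$ is improjective.
\item[\rm(c)] $K=Cq+K_2K_1$, where $C,K_2\in\Lin(H,\X)$, and where
$K_1\in\Lin(\X,H)$ satisfies $K_1W\in S_{p/2}$ for each $W\in\Lin(H,\X)$.
\end{enumerate}
\end{theorem}

An operator ideal is \textit{proper} if it contains the identity of no
infinite-dimensional space. The members of such an ideal are improjective.
Thus Theorem~\ref{t:main} has the following consequence.

\begin{corollary}
Smyth's conjecture is false. More generally, the Riesz operator $T$ is not
the sum of a quasinilpotent operator and a member of a proper operator ideal.
Its coset in the quotient of $\Lin(\X)$ by the inessential operators has
square zero, yet contains no operator with finite spectrum.
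\end{corollary}

We first dispose of the two implications in Theorem~\ref{t:ideal} that do not
depend on the details of the construction, and then deduce
Theorem~\ref{t:main}. The space is built in Section~\ref{S:space}, and the
remaining implication is proved in Section~\ref{S:ops}.

\begin{proof}[Proof of {\rm(a)} implies {\rm(b)} in Theorem~\ref{t:ideal}]
Suppose that $I_{\Z}=S_1KS_2$. Then $S_2$ is injective and $I-S_2S_1K$
vanishes on $S_2\Z$. So $\Z$ is finite-dimensional if $K$ is inessential.
\end{proof}

\begin{proof}[Proof of {\rm(c)} implies {\rm(a)} in Theorem~\ref{t:ideal}]
Let $Jx=(qx,K_1x)\in H\oplus H$. For $S\in\Lin(\X)$ we have $SK=WJ$ for some
$W\in\Lin(H\oplus H,\X)$. Since $JW$ is compact, so is $(SK)^2$. Hence
$I-SK$ is Fredholm.
\end{proof}

\begin{fact}
\label{f:mac}
Let $1<p<\infty$ and let $\Lambda$ be a compact operator on a separable
Hilbert space. If $\Lambda-\Lambda^*\in S_p$ and
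$\sum|\lambda_j(\Lambda)|^p<\infty$, then $\Lambda\in S_p$.
\end{fact}

\noindent
For quasinilpotent $\Lambda$ this is Macaev's
theorem~\cite[Chapter~III, \S6]{GK}. The general case follows, because
$\Lambda$ is the sum of a quasinilpotent operator and a compact normal
operator with eigenvalues $\lambda_j(\Lambda)$; see~\cite{W}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\X$ and $T$ from Theorem~\ref{t:ideal}. Since $V$ is a compact operator
on a Hilbert space, $T^2=Vq$ is a limit of finite rank operators. Let $K$ be
inessential and write it as in~(c). We compare $T+K$ with an operator on
$\mathcal H=H\oplus H\oplus H$.

Define $\Gamma_1,\Gamma_2\in\Lin(\mathcal H,\X)$ by
\[
\Gamma_1h=Ch_1+K_2h_2,\qquad \Gamma_2h=Vh_1+T\Gamma_1h ,
\]
where $h=(h_1,h_2,h_3)$. The operator $K_1\Gamma_2$ lies in $S_{p/2}$ and
vanishes on the third summand. By polar decomposition, $K_1\Gamma_2=DA$,
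where $D\in\Lin(H)$ and $A\in\Lin(\mathcal H,H)$ lie in $S_p$ and $A$
vanishes on the third summand. Put
\[
\Lambda h=\big(Bh_1+q\Gamma_1h,\ K_1\Gamma_1h+Dh_3,\ Ah\big).
\]
Then $\Lambda-(B\oplus0\oplus0)\in S_p$. As $B$ is compact, selfadjoint and
not in $S_p$, Fact~\ref{f:mac} gives
\begin{equation}
\label{eq:div}
\sum_j|\lambda_j(\Lambda)|^p=\infty .
\end{equation}

From~\eqref{eq:rel} and the choice of $D$ and $A$,
\[
q\Gamma_2h=B(\Lambda h)_1,\qquad T\Gamma_2h=V(\Lambda h)_1,\qquad
K_1\Gamma_2h=D(\Lambda h)_3 .
\]
So the operator $\Psi=\Gamma_1\Lambda+\Gamma_2$ satisfies
\begin{equation}
\label{eq:psi}
q\Psi h=(\Lambda^2h)_1,\qquad K_1\Psi h=(\Lambda^2h)_2,\qquad
T\Psi=\Gamma_2\Lambda .
\end{equation}
The first two identities give $K\Psi=\Gamma_1\Lambda^2$, and therefore
\[
(T+K)\Psi=\Psi\Lambda .
\]
If $\Psi h=0$, then $\Psi\Lambda h=0$ as well. By~\eqref{eq:psi}, the first
two coordinates of both $\Lambda^2h$ and $\Lambda^3h$ vanish. Then also
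$(\Lambda^3h)_3=A\Lambda^2h=0$, so $\Lambda^3h=0$. Thus, for $\lambda\neq0$,
the operator $\Psi$ maps the generalized eigenspace of $\Lambda$ at $\lambda$
injectively into that of $T+K$. Now apply~\eqref{eq:div}.
\end{proof}

\section{SPLITTING $L_2$ AND LIFTING RADEMACHER SUMS}
\label{S:tools}

Both lemmas of this section use a familiar property of Riesz products, which
we record first.

\begin{remark}
\label{r:riesz}
Let $\Omega=\{-1,1\}^J$, with $J$ finite, and let $r_i$ be the coordinate
functions. A product of $k$ distinct $r_i$'s is a Walsh function of degree
$k$. Let $P$ be the orthogonal projection onto $[r_i]_{i\in J}$. For
$0<\delta\leq1$, let $U_\delta$ be convolution with
\[
\frac1{2\delta}\Big(\prod_i(1+\delta r_i)-\prod_i(1-\delta r_i)\Big).
\]
It multiplies a Walsh function of degree $k$ by $\delta^{k-1}$ if $k$ is odd,
and by $0$ if $k$ is even. Both operators also act on vector-valued
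functions. Since the two products are probability densities,
\begin{enumerate}
\item[\rm(R1)] $\|U_\delta\|\leq1/\delta$ on $L_1(\Omega;F)$ and on
$L_2(\Omega;F)$, for every normed space~$F$.
\end{enumerate}
From the values of the multipliers,
\begin{enumerate}
\item[\rm(R2)] $U_\delta-P$ annihilates each $r_i$ and multiplies every other
Walsh function by a number in $[0,\delta^2]$. \qed
\end{enumerate}
\end{remark}

We also need a form of Kashin's theorem~\cite{Ka}.

\begin{fact}
\label{f:kashin}
There is an absolute constant $\kappa_0$ with the following property. If
$\Omega$ is finite and $E\subset L_2(\Omega)$ is spanned by real functions,
with $\dim E\geq\max(2,|\Omega|/2)$, then $E$ is the orthogonal sum of two
subspaces, both spanned by real functions, on which
$\|f\|_2\leq\kappa_0\|f\|_1$.
\end{fact}

\noindent
Indeed, let $k=\dim E$ and consider the real functions in $E$. A
$k$-dimensional central section of the unit ball of real $\ell_1^n$ has
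volume at most $2^k/k!$ by~\cite{MP}. So the $k^{\text{th}}$ root of the
ratio of the volumes of the $L_1$-ball and the $L_2$-ball of $E$ is at most
$e\sqrt2$. By Szarek's volume ratio theorem (\cite{Sz},
cf.~\cite[Chapter~6]{P4}), with probability greater than $1/2$ the two norms
are equivalent, up to an absolute constant, on a random subspace of a given
dimension at most $2k/3$. Apply this to a random subspace of dimension
$\lfloor k/2\rfloor$ and to its orthogonal complement, and complexify.

Say that a normed space $F$ has \textit{property} $(*_c)$, where $c\geq1$, if
\[
\E\Big\|\sum\varphi_ix_i\Big\|\leq c\;\E\Big\|\sum\e_ix_i\Big\|
\]
for each finite family $\{x_i\}$ in $F$ and each orthogonal system
$\{\varphi_i\}$ with $\|\varphi_i\|_2\leq1$. The next lemma pairs Walsh
functions with new Rademacher functions, in the spirit of Krivine's splitting
of infinite-dimensional $L_2$ (cf.~\cite[Chapter~7]{P3}). The pairing is
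stopped after finitely many steps, since $\Omega$ has to be finite when we
come to take traces.

\begin{lemma}
\label{l:split}
There is an absolute constant $\kappa\geq1$ with the following property. For
all $m\geq2$ and $d\geq1$ there are a finite cube $\Omega$, coordinate
functions $r_1,\dots,r_m$ on it, and an orthogonal decomposition
\[
L_2(\Omega)=G\oplus G^+\oplus G^-,\qquad G=[r_i]_{i\leq m},
\]
into subspaces spanned by real functions, such that for either choice of
sign:
\begin{enumerate}
\item[\rm(1)] $\|f\|_2\leq\kappa\|f\|_1$ for each $f\in G\oplus G^\pm$;
\item[\rm(2)] if $F$ has property $(*_c)$ and $\dim F\leq d$, and if
$\xi_1,\dots,\xi_m\in F^*$ satisfy
\[
\Big|\sum\xi_i(x_i)\Big|\leq\E\Big\|\sum\e_ix_i\Big\|
\qquad\text{for all }x_1,\dots,x_m\in F,
\]
then there is $\varphi\colon\Omega\to F^*$ with
$\max\|\varphi\|\leq1+2\sqrt{2c}$ such that $\E(r_i\varphi)=\xi_i$ for
$i\leq m$ and $\E(g\varphi)=0$ for $g\in G^\pm$.
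\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $L\geq2$, to be specified later. The coordinates of $\Omega$
come in $L$ levels. Level one consists of $r_1,\dots,r_m$, and $\mathcal W_1$
is the set of Walsh functions in these coordinates whose degree is not one.
Given $\mathcal W_k$ with $k<L$, let level $k+1$ consist of one new
coordinate $r_w$ for each $w\in\mathcal W_k$. Let $\mathcal W_{k+1}$ be the
set of Walsh functions in the first $k+1$ levels that have degree at least
two and involve level $k+1$. The coordinates and the sets $\mathcal W_k$
together exhaust the Walsh functions on~$\Omega$.

Each level has at least two coordinates, so $|\mathcal W_L|\geq|\Omega|/2$.
Split the span of $\mathcal W_L$ as $E^+\oplus E^-$ by Fact~\ref{f:kashin},
and let
\[
G^\pm=[\,r_w\pm w: w\in\mathcal W_1\cup\dots\cup\mathcal W_{L-1}\,]
\oplus E^\pm .
\]
This gives an orthogonal decomposition of $L_2(\Omega)$.

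To prove (1), write $f=f'+f''$, where $f''$ is the component in $E^\pm$.
Then $\|f'\|_2\leq\sqrt2\,\|Pf\|_2$. So, by~\eqref{eq:KK}, (R1) and~(R2),
\[
\|f'\|_2\leq2\|Pf\|_1\leq2\delta^{-1}\|f\|_1+2\delta^2\|f\|_2 .
\]
Also $\|f''\|_2\leq\kappa_0\|f''\|_1\leq\kappa_0(\|f\|_1+\|f'\|_2)$, whence
\[
\|f\|_2\leq\kappa_0\|f\|_1+(1+\kappa_0)\|f'\|_2 .
\]
The choice $4(1+\kappa_0)\delta^2=1$ gives (1), with $\kappa$ independent of
$m$ and $L$. Now fix $L$ so that $2^{L-1}\geq\kappa d$.

Towards (2), let $f\in(G\oplus G^\pm)\otimes F$. Let $f_k$ be the conditional
expectation of $f$ with respect to the first $k$ levels, and put
$\rho_k=\E\|Pf_k\|$. If $k<L$, then
\[
\E(wf)=\pm\,\E(r_wf)\qquad\text{for }w\in\mathcal W_1\cup\dots\cup
\mathcal W_k ,
\]
and these $r_w$'s belong to the first $k+1$ levels. Thus (R2) and $(*_c)$
give
\[
\E\|(U_\delta-P)f_k\|
\leq c\delta^2\;\E\Big\|\sum_{w\in\mathcal W_1\cup\dots\cup\mathcal W_k}
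r_w\,\E(r_wf)\Big\|\leq c\delta^2\rho_{k+1}.
\]
Take $\delta=(2c)^{-1/2}$. By (R1),
\[
\rho_k\leq\sqrt{2c}\;\E\|f\|+\tfrac12\rho_{k+1}\qquad(k<L).
\]
Expanding $f$ in an Auerbach basis of $F$ and applying (1) to each of its
coordinates shows that $\rho_L\leq\kappa d\,\E\|f\|$. Therefore
\[
\E\Big\|\sum_{i\leq m}r_i\,\E(r_if)\Big\|=\rho_1
\leq2\sqrt{2c}\;\E\|f\|+2^{1-L}\rho_L\leq(1+2\sqrt{2c})\,\E\|f\| .
\]
So the functional $f\mapsto\sum_i\xi_i(\E(r_if))$ has norm at most
$1+2\sqrt{2c}$ on the subspace $(G\oplus G^\pm)\otimes F$ of
$L_1(\Omega;F)$. Let $\varphi\in L_\infty(\Omega;F^*)$ be a Hahn--Banach
extension of it.
\end{proof}

The second lemma lifts Rademacher sums from a quotient. It is a variant of
the liftings used by Pisier in~\cite{P2}, which go back to the work of
Kisliakov~\cite{Ki} and Pisier~\cite{P1} on quotients of $L_1$. From now on
$\kappa$ is the constant of Lemma~\ref{l:split}.

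\begin{lemma}
\label{l:lift}
There are absolute constants $0<\theta\leq\frac12$ and $c\geq1$ with the
following property. Suppose that
\begin{enumerate}
\item[\rm(1)] $\Z=(\bigoplus_\alpha\Z_\alpha)_1$, where each $\Z_\alpha$ is
an $\ell_1$-sum of Hilbert spaces;
\item[\rm(2)] $R=(\bigoplus_\alpha R_\alpha)_1$, where $R_\alpha$ is a
finite-dimensional subspace of $\Z_\alpha$ that carries a Hilbert norm
$|\cdot|$ with $\|\cdot\|\leq|\cdot|\leq\kappa\|\cdot\|$;
\item[\rm(3)] $u\in\Lin(R,\Z)$ and $\|u\|\leq\theta$.
\end{enumerate}
Then each finite family $\{x_i\}$ in $F=\Z/(I-u)R$ has a lifting $b=\{b_i\}$
in $\Z$ with
\[
\sigma(b)\leq c\;\E\Big\|\sum\e_ix_i\Big\| .
\]
Consequently $F$ has property $(*_c)$, and
$(\sum\|x_i\|^2)^{1/2}\leq c\,\E\|\sum\e_ix_i\|$.
\end{lemma}

\begin{proof}
Put $\beta=\sqrt2\,(1+2\sqrt{2\kappa})$. We first show that for each finite
family $\{b_i\}$ in $\Z$ there are $s_i\in R$ with
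\begin{equation}
\label{eq:unpert}
\E\Big\|\sum\e_i(b_i+s_i)\Big\|\leq\beta\;\E\dist\Big(\sum\e_ib_i,R\Big).
\end{equation}
Both sides are additive in $\alpha$, so assume that there is only one
summand. Let $\Phi(\e)$ be an element of least norm in $\sum\e_ib_i+R$. Then
$P\Phi=\sum\e_i(b_i+s_i)$ for some $s_i\in R$, and $\Phi-P\Phi$ takes its
values in $R$. We have
\[
P\Phi=U_\delta\Phi-(U_\delta-P)(\Phi-P\Phi).
\]
Estimating the last term in the Hilbert norm of $R$ gives, in $L_2(\Z)$,
\[
\|P\Phi\|\leq\delta^{-1}\|\Phi\|+\kappa\delta^2(\|\Phi\|+\|P\Phi\|).
\]
With $\delta=(2\kappa)^{-1/2}$ this becomes
$\|P\Phi\|\leq(1+2\sqrt{2\kappa})\|\Phi\|$. Now~\eqref{eq:KK}, applied in
$\Z/R$, yields~\eqref{eq:unpert}.

Let $\theta=1/(2+2\beta)$. Given $\{x_i\}$ in $F$, not all zero, choose for
each $\e$ a lifting $\Phi(\e)$ of $\sum\e_ix_i$ so that
\[
t:=\E\|\Phi\|\leq2\,\E\Big\|\sum\e_ix_i\Big\| .
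\]
Each lifting $\{b_i\}$ of $\{x_i\}$ determines an $R$-valued function $s$ by
\[
\Phi=\sum\e_ib_i+(I-u)s .
\]
Let $\mu$ be the infimum of $\E\|s\|$ over all liftings. For a given lifting,
$\sum\e_ib_i$ is congruent to $\Phi+us$ modulo $R$. So, with $s_i$ as
in~\eqref{eq:unpert}, the function
\[
s-\sum\e_is_i=\Phi+us-\sum\e_i(b_i+s_i)
\]
has mean norm at most $(1+\beta)(t+\theta\,\E\|s\|)$. But this is the
function determined by the lifting $\{b_i+(I-u)s_i\}$. Hence
$\mu\leq(1+\beta)t+\mu/2$. Some lifting therefore has
$\E\|s\|\leq3(1+\beta)t$, and for it
$\E\|\sum\e_ib_i\|\leq(7+6\beta)t$. All the assertions now follow
from~\eqref{eq:sigma}.
\end{proof}

For the rest of the paper $\theta$ and $c$ are as in Lemma~\ref{l:lift}. Put
$C_0=c\,(1+2\sqrt{2c})$ and fix $\eta>0$ with
\begin{equation}
\label{eq:eta}
4\kappa\eta\leq\theta\qquad\text{and}\qquad4C_0\eta\leq1 .
\end{equation}
In particular $\eta\leq1/8$.

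\section{CONSTRUCTING THE SPACE}
\label{S:space}

Fix $p$ and $B$ as in Theorem~\ref{t:ideal}. The operators $T$, $q$ and $V$
are first defined on an $\ell_1$-sum $\Y$ of Hilbert spaces. The space $\X$
will be a quotient of $\Y$. We begin with the algebra that is to act on it.

\begin{remark}
\label{r:alg}
Let $\A$ be the algebra of finitely nonzero sequences $a=(a_k)$ of
$2\times2$ matrices, and let $\A_n$ be the ideal of those with $a_k=0$ for
$k>n$. For a matrix $M$, write $Ma=(Ma_k)$, and let $M^{(j)}\in\A_j$ be the
sequence whose first $j$ terms equal $M$. Thus $I^{(n)}$ is the unit of
$\A_n$. Put
\[
N=\begin{bmatrix}0&0\\1&0\end{bmatrix}
\qquad\text{and}\qquad
\mathcal M=\{I,\ N,\ N^t,\ NN^t\}.
\]
The elements $M^{(j)}$, with $M\in\mathcal M$ and $j\leq n$, form a basis of
$\A_n$. A product of two members of $\mathcal M$ is either $0$, or a member
of $\mathcal M$, or $I-NN^t$. Also $N\mathcal M=\{0,N,NN^t\}$. \qed
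\end{remark}

Choose finitely supported unit vectors $t_k\in H$ such that, for each $n$,
those supported on the first $n$ coordinates are dense in the unit sphere of
$\ell_2^n$. Let
\[
\mathcal V=H\oplus_1\ell_1\oplus_1\ell_1 ,
\]
and let $\{e_k\}$ and $\{e_k'\}$ be the unit vector bases of the two copies
of $\ell_1$. Define contractions $T\in\Lin(\mathcal V)$ and
$q\in\Lin(\mathcal V,H)$ by
\begin{align*}
Th&=Bh, & Te_k&=e_k', & Te_k'&=B^{1/2}t_k,\\
qh&=B^{3/2}h, & qe_k&=t_k, & qe_k'&=Bt_k,
\end{align*}
where $h\in H$. Let $Vh=B^{1/2}h\in\mathcal V$. Then $V$ is compact, $q$ is
onto, and~\eqref{eq:rel} is checked at once on $h$, $e_k$ and $e_k'$. The
finitely supported vectors
\[
\tilde e_k=e_k-B^{-3/2}t_k\qquad\text{and}\qquad
\tilde e_k'=e_k'-B^{-1/2}t_k
\]
lie in $\ker q$, and $T\tilde e_k=\tilde e_k'$ while $T\tilde e_k'=0$. Let
$a\in\A$ act on $\mathcal V$ by
\[
a\Big(h+\sum_k(\alpha_ke_k+\beta_ke_k')\Big)
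=\sum_k(\tilde\alpha_k\tilde e_k+\tilde\beta_k\tilde e_k'),
\qquad
\begin{bmatrix}\tilde\alpha_k\\ \tilde\beta_k\end{bmatrix}
=a_k\begin{bmatrix}\alpha_k\\ \beta_k\end{bmatrix}.
\]
This is a representation of $\A$ by finite rank operators. Choose
$1\leq\tau_1\leq\tau_2\leq\cdots$ so that $M^{(j)}$ has norm at most $\tau_j$
on $\mathcal V$ for each $M\in\mathcal M$.

Let $\Delta_n$ be the basis of $\A_n$ that consists of $I^{(n)}$, of
$N^{(n)}$, and of $M^{(j)}/\tau_j$ for the remaining pairs $M\in\mathcal M$,
$j\leq n$. For a Banach space $\Z$, norm $\A_n\otimes\Z$ by
\[
\Big\|\sum_{a\in\Delta_n}a\otimes z_a\Big\|=\sum_{a\in\Delta_n}\|z_a\| .
\]
Take copies $H_n$ of $\ell_2$ and $\Z_n$ of $\ell_1$, and let
\[
\Y=\mathcal V\oplus_1
\Big(\bigoplus_{n\geq1}\A_n\otimes(H_n\oplus_1\Z_n)\Big)_1 .
\]
The unit vector bases of the summands of $\mathcal V$ and of the spaces
$a\otimes H_n$ and $a\otimes\Z_n$, for $a\in\Delta_n$, together form a
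$1$-unconditional basis of $\Y$. Enumerate it as a sequence. Supports and
coordinate subspaces refer to this basis.

On the new summands let $q=0$, let $T(a\otimes z)=Na\otimes z$, and let $\A$
act by left multiplication on the first factor. Then~\eqref{eq:rel} holds on
$\Y$. Multiplication by $N$ maps $\Delta_n$ into $\Delta_n\cup\{0\}$, so
$\|T\|\leq1$. By Remark~\ref{r:alg}, $M^{(j)}$ has norm at most $2\tau_j$ on
$\Y$ for $M\in\mathcal M$. Each $a\in\A$ maps finitely supported vectors to
finitely supported vectors, and
\begin{equation}
\label{eq:Ta}
T(ax)=(Na)x\qquad\text{and}\qquad q(ax)=0\qquad(x\in\Y).
\end{equation}
Let $\Y_n$ be the range of the projection $I^{(n)}$. These subspaces
increase. On $\Y_n$ the operator $I^{(n)}$ is the identity and $N^{(n)}$
agrees with $T$. Hence
\begin{equation}
\label{eq:two}
\|ax\|\leq2\|x\|\qquad(a\in\Delta_n,\ x\in\Y_n).
\end{equation}

\begin{lemma}
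\label{l:dense}
The union of the $\Y_n$'s is a dense subspace of the kernel of $q$ in~$\Y$.
\end{lemma}

\begin{proof}
Let $\Y_\infty$ be the closure of the union. It lies in $\ker q$
by~\eqref{eq:Ta}. It contains the new summands and all $\tilde e_k$ and
$\tilde e_k'$. So a finitely supported $x$ is congruent modulo $\Y_\infty$ to
a finitely supported $h\in H$. If $\|qx\|=\|B^{3/2}h\|=1$, then $h$ is a
limit of vectors $B^{-3/2}t_k$, and these are congruent to the unit vectors
$e_k$. Thus $\dist(x,\Y_\infty)\leq\|qx\|$ for finitely supported $x$, and so
for all $x$.
\end{proof}

\begin{definition}
\label{d:adm}
Let $n\geq1$ and $m\geq2$. An \textit{admissible pair of type $(n,m)$} is a
pair $(y,x)$, where $y_1,\dots,y_m$ are orthonormal in $H_n$ and
$x_1,\dots,x_m\in\Y_n$ have weak $\ell_2$ norm at most one. With it we
associate
\[
z_i=I^{(n)}\otimes y_i+\eta x_i\in\Y_n
\qquad\text{and}\qquad
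D(y,x)=[\,az_i: a\in\A_n,\ i\leq m\,].
\]
\end{definition}

\noindent
By~\eqref{eq:two}, for each $a\in\Delta_n$ the family $\{az_i\}$ has weak
$\ell_2$ norm at most $4$. Also by~\eqref{eq:two}, each
$v=\sum_{a\in\Delta_n}\sum_ic_{a,i}\,az_i$ in $D(y,x)$ splits as $v'+v''$,
where
\begin{equation}
\label{eq:parts}
v'=\sum_{a,i}c_{a,i}\,a\otimes y_i,\qquad
v''=\eta\sum_{a,i}c_{a,i}\,ax_i,\qquad
\|v''\|\leq2\eta\|v'\|\leq\tfrac12\|v'\| .
\end{equation}

The finitely supported admissible pairs of a given type are dense among all
the pairs of that type. For each type choose a countable dense set of them.
List all the chosen pairs as $(y^\nu,x^\nu)$, $\nu=1,2,\dots$, so that each
occurs infinitely often. Let $(n_\nu,m_\nu)$ be the type of the
$\nu^{\text{th}}$ pair and let $z_i^\nu$ be its associated vectors.

We now choose finite-dimensional coordinate subspaces $E_\nu$ and $\G_\nu$ of
$\Y$ by induction. At step $\nu$, take $E_\nu$ large enough to contain
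\begin{enumerate}
\item the first $\nu$ basis vectors of $\Y$,
\item the vectors $a\otimes y_i^\nu$ and $ax_i^\nu$, for $a\in\A_{n_\nu}$ and
$i\leq m_\nu$,
\item the spaces $E_\mu$ and $\G_\mu$, for $\mu<\nu$.
\end{enumerate}
Apply Lemma~\ref{l:split} with $m=m_\nu$ and $d=\dim E_\nu$ to get
\[
L_2(\Omega_\nu)=G_\nu\oplus G_\nu^+\oplus G_\nu^-,\qquad
G_\nu=[r_i^\nu]_{i\leq m_\nu}.
\]
Identify $L_1(\Omega_\nu)$ isometrically with a coordinate subspace of
$\Z_{n_\nu}$, placed so far out that
\[
\G_\nu:=\A_{n_\nu}\otimes L_1(\Omega_\nu)
\]
meets $E_\nu$ only in $0$. This ends step $\nu$. The spaces $\G_\nu$ are
disjointly supported $\ell_1$-summands of $\Y$.

Let $R$ be the $\ell_1$-sum of the spaces $a\otimes(G_\nu\oplus G_\nu^+)$,
over all $\nu$ and all $a\in\Delta_{n_\nu}$. Define $u\colon R\to\Y$ by
\[
u(a\otimes r_i^\nu)=\eta\,az_i^\nu\qquad\text{and}\qquad
u(a\otimes g)=0\quad(g\in G_\nu^+).
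\]
By Lemma~\ref{l:split}(1) and~\eqref{eq:eta},
$\|u\|\leq4\kappa\eta\leq\theta$. Finally, put
\[
\X=\Y/(I-u)R ,
\]
and let $Q\colon\Y\to\X$ be the quotient map. Its kernel is the closed span
of the spaces
\[
\mathcal R_\nu=[\,a\otimes r_i^\nu-\eta\,az_i^\nu,\ \ a\otimes g\ :\
a\in\A_{n_\nu},\ i\leq m_\nu,\ g\in G_\nu^+\,].
\]

By~\eqref{eq:Ta}, each $\mathcal R_\nu$ is invariant under $T$ and $\A$ and
is annihilated by $q$. So $T$, $q$ and the elements of $\A$ induce operators
on $\X$, for which we keep the same names. With $QV$ in place of $V$, the
relations~\eqref{eq:rel} hold on $\X$. If $v\in\A_n\otimes H_n$ and $s\in R$,
then
\[
\|v+s-us\|\geq\|v\|+\|s\|-\|us\|\geq\|v\| .
\]
Thus $Q$ is isometric on $\A_n\otimes H_n$, which we also regard as a
subspace of $\X$.

The next lemma supplies the Schatten class estimates in
Theorem~\ref{t:ideal}.

\begin{lemma}
\label{l:schatten}
\
\begin{enumerate}
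\item[\rm(1)] If $W\in\Lin(H,\X)$, then $qW\in S_p$.
\item[\rm(2)] If $K\in\Lin(\X)$ and $KQ$ is $2$-summing on the kernel of $q$
in $\Y$, then $K$ satisfies condition~{\rm(c)} of Theorem~\ref{t:ideal}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\in\Lin(\X,H)$ and $W\in\Lin(H,\X)$, and let $\{f_i\}_{i\leq k}$ and
$\{g_i\}_{i\leq k}$ be orthonormal in $H$. By Lemma~\ref{l:lift}, the family
$\{Wf_i\}$ has a lifting $b$ with $\sigma(b)\leq c\sqrt k\,\|W\|$. Let
$S_\gamma$ be the restriction of $SQ$ to the Hilbert summand of $\Y$ with
index $\gamma$. The Cauchy--Schwarz inequality in each summand gives
\begin{equation}
\label{eq:sing}
\Big|\sum_{i\leq k}\langle SWf_i,g_i\rangle\Big|
\leq c\sqrt k\,\|W\|\ \sup_\gamma
\Big(\sum_{i\leq k}\|S_\gamma^*g_i\|^2\Big)^{1/2}.
\end{equation}
If $S=q$, each $S_\gamma$ is either $B^{3/2}$ or a contraction of rank at
most one. The supremum is then at most
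$(\sum_{j\leq k}j^{-3/p})^{1/2}\leq2k^{1/2-3/(2p)}$. Hence $qW$ is compact
with singular values $O(k^{-3/(2p)})$, which proves (1).

For (2), Pietsch's theorem gives a $2$-summing $A\in\Lin(\Y,H)$ and
$K_2\in\Lin(H,\X)$ with $KQ=K_2A$ on $\ker q$. Composing $A$ with an
orthogonal projection, we may assume that its range is orthogonal to
$\ker K_2$. Since $\ker Q\subset\ker q$, it follows that $A$ vanishes on
$\ker Q$, so $A=K_1Q$. For $S=K_1$ the supremum in~\eqref{eq:sing} is at most
$\pi_2(A)$. So $K_1W$ has singular values $O(k^{-1/2})$, and it lies in
$S_{p/2}$ because $p>4$. Lastly, $K-K_2K_1$ vanishes on the kernel of the
surjection $q\colon\X\to H$, and so has the form $Cq$.
\end{proof}

\section{THE OPERATORS ON $\X$}
\label{S:ops}

It remains to prove that (b) implies (c) in Theorem~\ref{t:ideal}. The main
step shows that every operator on $\X$ comes close to mapping the vectors
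$Qz_i$ into the $\A$-module that they generate.

\begin{proposition}
\label{p:trace}
If $K\in\Lin(\X)$ and $(y,x)$ is an admissible pair, then
\[
\Big(\sum_i\dist\big(KQz_i,\ QD(y,x)\big)^2\Big)^{1/2}
\leq\frac{C_0}{\eta}\,\|K\| .
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:parts}, $\|Qv\|\geq\frac12\|v'\|$ for $v\in D(y,x)$. So the
coefficients of best approximations from $QD(y,x)$ stay bounded as the pair
varies within its type, and the left-hand side depends continuously on the
pair. We may therefore assume that $(y,x)$ is on our list.

Fix $\delta>0$ and choose finitely supported $v_i\in\Y$ with
\[
\sum_i\|Qv_i-KQz_i\|<\delta .
\]
Choose $\nu$ so that $(y^\nu,x^\nu)=(y,x)$ and all the $v_i$ lie in $E_\nu$.
Write $n=n_\nu$ and $r_i=r_i^\nu$. Let $Z$ be the space $G_\nu\oplus G_\nu^+$
with the norm of $L_\infty(\Omega_\nu)$. It is the annihilator of $G_\nu^-$
for the pairing $\E(fg)$. The plan is to build an operator from $\X$ into $Z$
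that detects the distances in question, and then to take a trace.

\smallskip
\noindent\textit{Step 1: an operator on $E_\nu$.} Let
\[
F=E_\nu\big/\big(\mathcal R_1+\dots+\mathcal R_{\nu-1}+D(y,x)\big).
\]
Lemma~\ref{l:lift} applies to $F$. Indeed, as the spaces $R_\alpha$ take
$a\otimes(G_\mu\oplus G_\mu^+)$, for $\mu<\nu$ and $a\in\Delta_{n_\mu}$,
together with $a\otimes[y_i]$, for $a\in\Delta_n$. They lie in distinct
$\ell_1$-summands of $E_\nu$. On the former use the map $u$ of
Section~\ref{S:space}. On the latter put $u(a\otimes y_i)=-\eta\,ax_i$, which
has norm at most $2\eta\leq\theta$.

Let $\dot v$ denote the class in $F$ of $v\in E_\nu$. Choose $\xi_i\in F^*$
with $\sum\|\xi_i\|^2\leq1$ and
\begin{equation}
\label{eq:xi}
\sum_i\xi_i(\dot v_i)=\Big(\sum_i\|\dot v_i\|^2\Big)^{1/2}
\geq\Big(\sum_i\dist\big(Qv_i,\ QD(y,x)\big)^2\Big)^{1/2}.
\end{equation}
By the last sentence of Lemma~\ref{l:lift}, the functionals $\xi_i/c$ satisfy
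the hypothesis of Lemma~\ref{l:split}(2). Apply that lemma on $\Omega_\nu$,
with the minus sign. It gives $\varphi\colon\Omega_\nu\to F^*$ with
$\max\|\varphi\|\leq C_0$ and $\E(r_i\varphi)=\xi_i$, and with
$\E(g\varphi)=0$ for $g\in G_\nu^-$. Define
$(A_0v)(\omega)=\varphi(\omega)(\dot v)$. Then $A_0$ maps $E_\nu$ into $Z$,
has norm at most $C_0$, vanishes on
$\mathcal R_1,\dots,\mathcal R_{\nu-1}$ and on $D(y,x)$, and satisfies
\begin{equation}
\label{eq:A0}
\E(r_i\,A_0v)=\xi_i(\dot v).
\end{equation}

\smallskip
\noindent\textit{Step 2: extension to $\X$.} We extend $A_0$ to an operator
$A\colon\Y\to Z$ of norm at most $C_0$ that vanishes on every
$\mathcal R_\mu$. On the closed span of the basis vectors that belong to no
$\G_\mu$ with $\mu>\nu$, let $A$ be the coordinate projection onto $E_\nu$
followed by $A_0$. Then $A$ vanishes on $\G_\nu$ and on $D(y,x)$, and hence
on $\mathcal R_\nu$.

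The spaces $\G_\mu$ with $\mu>\nu$ are now added to the domain one at a time.
When we reach $\G_\mu$, the operator $A$ is already defined on $E_\mu$. Note
that $Z=F_1^*$, where
\[
F_1=L_1(\Omega_\nu)/G_\nu^- .
\]
Lemma~\ref{l:lift} applies to $F_1$, with $u=0$, and
$\dim F_1\leq\dim E_\mu$. Fix $a\in\Delta_{n_\mu}$ and put
$\zeta_i=\eta A(az_i^\mu)\in Z$. Since $\{az_i^\mu\}$ has weak $\ell_2$ norm
at most $4$,
\[
\Big(\sum_i|\zeta_i(\omega)|^2\Big)^{1/2}\leq4\eta C_0\leq1
\qquad(\omega\in\Omega_\nu).
\]
So if $\{f_i\}$ is a family in $F_1$ and $b$ is the lifting given by
Lemma~\ref{l:lift}, then
\[
\Big|\sum_i\zeta_i(f_i)\Big|=\Big|\E\sum_i\zeta_ib_i\Big|
\leq\sigma(b)\leq c\;\E\Big\|\sum\e_if_i\Big\| .
\]
Apply Lemma~\ref{l:split}(2) on $\Omega_\mu$, this time with the plus sign.
It gives $\psi\colon\Omega_\mu\to Z$ with $\max\|\psi\|\leq C_0$ and
$\E(r_i^\mu\psi)=\zeta_i$, and with $\E(g\psi)=0$ for $g\in G_\mu^+$. Put
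\[
A(a\otimes g)=\E(g\psi)\qquad(g\in L_1(\Omega_\mu)),
\]
and do this for each $a\in\Delta_{n_\mu}$. Then $A$ vanishes on
$\mathcal R_\mu$. Its norm is still at most $C_0$, because only
$\ell_1$-summands were added. In the limit we obtain $A$ on all of $\Y$, and
$A=\bar AQ$ for some $\bar A\colon\X\to Z$ with $\|\bar A\|\leq C_0$.

\smallskip
\noindent\textit{Step 3: the trace.} Define
$\Theta\colon L_1(\Omega_\nu)\to L_\infty(\Omega_\nu)$ by
\[
\Theta g=\bar AKQ(I^{(n)}\otimes g).
\]
Since $I^{(n)}\in\Delta_n$, we have $\|\Theta\|\leq C_0\|K\|$. Regard
$\Theta$ as a linear map on the finite-dimensional space of functions on
$\Omega_\nu$. Computing its trace in the basis of indicators of points gives
\[
|\tr\Theta|\leq\sum_{\omega\in\Omega_\nu}|(\Theta1_\omega)(\omega)|
\leq\|\Theta\|\leq C_0\|K\| .
\]
Now compute it in a real orthonormal basis adapted to
$G_\nu\oplus G_\nu^+\oplus G_\nu^-$. The map $\Theta$ vanishes on $G_\nu^+$,
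and its range is orthogonal to $G_\nu^-$. Also
$Q(I^{(n)}\otimes r_i)=\eta Qz_i$. Hence
\[
\tr\Theta=\sum_i\E(r_i\,\Theta r_i)=\eta\sum_i\E(r_i\,\bar AKQz_i).
\]
By~\eqref{eq:A0} and the choice of the $v_i$'s, it follows that
\[
\sum_i\xi_i(\dot v_i)\leq\frac{C_0}{\eta}\,\|K\|+C_0\delta .
\]
Combine this with~\eqref{eq:xi} and let $\delta$ tend to zero.
\end{proof}

We use Proposition~\ref{p:trace} twice: first with $x=0$, and then with $x$
arbitrary and $y$ tending weakly to zero.

\begin{lemma}
\label{l:compact}
For each $K\in\Lin(\X)$ and each $n$ there is $a\in\A_n$ such that $K-a$ is
compact on $I^{(n)}\otimes H_n$.
\end{lemma}

\begin{proof}
Write $K_0y=K(I^{(n)}\otimes y)$ for $y\in H_n$. We claim that each
normalized weakly null sequence in $H_n$ has a subsequence $\{y_i\}$ such
that
\begin{equation}
\label{eq:claim}
\|K_0y_i-a\otimes y_i\|\to0\qquad\text{for some }a\in\A_n .
\end{equation}
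After passing to a subsequence and adding a null sequence, we may assume that
$\{y_i\}$ is orthonormal. Proposition~\ref{p:trace}, applied to its initial
segments with $x=0$, shows that
\begin{equation}
\label{eq:near}
\dist\big(K_0y_i,\ \A_n\otimes[y_j]_{j\geq1}\big)\to0 .
\end{equation}
The same holds with $\{y_i\}$ replaced throughout by any subsequence.

In particular, there are $g_i\in\A_n\otimes H_n$ with $\|K_0y_i-g_i\|\to0$,
and $\{g_i\}$ is weakly null. Give $\A_n\otimes H_n$ the equivalent Hilbert
norm $(\sum_{a\in\Delta_n}\|z_a\|^2)^{1/2}$, and let $\Pi_j$ be the
orthogonal projection onto $\A_n\otimes y_j$. Then $\Pi_jg_i\to0$ when either
index tends to infinity with the other fixed. Pass to a subsequence for which
$\|\Pi_jg_i\|\leq2^{-\max(i,j)}$ whenever $i\neq j$. For this subsequence,
\eqref{eq:near} says that $g_i-\sum_j\Pi_jg_i\to0$. Hence
$g_i-\Pi_ig_i\to0$. Now $\Pi_ig_i=a_i\otimes y_i$ for a bounded sequence
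$\{a_i\}$ in $\A_n$, and one more subsequence gives~\eqref{eq:claim}.

Suppose that~\eqref{eq:claim} holds for $\{y_i\}$ with $a$ and for $\{y_i'\}$
with $a'$. Passing to a subsequence of $\{y_i'\}$, assume that
$\langle y_i,y_i'\rangle\to0$. Apply the claim to the normalization of
$\{y_i+y_i'\}$. It gives $a''\in\A_n$ such that
\[
(a-a'')\otimes y_i+(a'-a'')\otimes y_i'\to0
\]
along a subsequence. This forces $a=a''=a'$. So one element $a$ serves for
all sequences, and therefore the operator $y\mapsto K_0y-a\otimes y$ is
compact.
\end{proof}

\begin{lemma}
\label{l:summing}
If $K\in\Lin(\X)$ is compact on $I^{(n)}\otimes H_n$, then
\[
\pi_2\big(KQ|_{\Y_n}\big)\leq2C_0\eta^{-2}\|K\| .
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m\in\Y_n$ have weak $\ell_2$ norm at most one, with
$m\geq2$. Let $y(k)$ be the $k^{\text{th}}$ block of $m$ consecutive unit
basis vectors of $H_n$. Let $z_i(k)$ be the vectors associated with the pair
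$(y(k),x)$, and put $D_k=D(y(k),x)$. By compactness,
\[
KQz_i(k)\to\eta\,KQx_i\qquad(k\to\infty).
\]
In view of Proposition~\ref{p:trace}, it is enough to show that each
$w\in\X$ satisfies
\[
\|w\|\leq2t,\qquad\text{where}\quad t=\liminf_k\,\dist(w,QD_k).
\]

Along a subsequence, choose $v_k\in D_k$ with $\|w-Qv_k\|\to t$, and write
$v_k=v_k'+v_k''$ as in~\eqref{eq:parts}. Both parts are bounded. The sequence
$\{v_k'\}$ is weakly null. The sequence $\{v_k''\}$ lies in a fixed
finite-dimensional space, so we may assume that it converges to some $v''$.
By weak lower semicontinuity of the norm, $\|w-Qv''\|\leq t$. It follows that
\[
\limsup_k\|v_k'\|=\limsup_k\|Qv_k'\|\leq2t ,
\]
and so $\|v''\|\leq t$ by~\eqref{eq:parts}. Thus $\|w\|\leq2t$.
\end{proof}

\begin{proof}[Proof of {\rm(b)} implies {\rm(c)} in Theorem~\ref{t:ideal}]
Let $K$ be improjective. Fix $n$ and take $a\in\A_n$ from
Lemma~\ref{l:compact}. We show that $a=0$.

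Put $K'=(K-a)I^{(n)}$. By Lemma~\ref{l:summing}, applied to $K-a$, the
operator $K'Q$ is $2$-summing on $\Y$. So $K'$ satisfies (c), by
Lemma~\ref{l:schatten}. As in the proof that (c) implies (a), the operator
$SK'$ then has compact square for every $S\in\Lin(\X)$.

Suppose that $a\neq0$. Since $\A_n$ is a product of full matrix algebras,
there is $b\in\A_n$ such that $e=ba$ is a nonzero idempotent. The
complemented subspace $e\X$ contains $e\otimes H_n$, so it is
infinite-dimensional. On it,
\[
ebK|_{e\X}=I_{e\X}+ebK'|_{e\X} .
\]
The last term has compact square, so this is a Fredholm operator on $e\X$.
Hence the identity of a finite-codimensional subspace of $e\X$ factors
through $K$, a contradiction.

Thus $a=0$ for every $n$, and Lemma~\ref{l:summing} gives
\[
\sup_n\ \pi_2\big(KQ|_{\Y_n}\big)\leq2C_0\eta^{-2}\|K\| .
\]
By Lemma~\ref{l:dense}, $KQ$ is $2$-summing on the kernel of $q$ in $\Y$. So
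$K$ satisfies (c), by Lemma~\ref{l:schatten}. This completes the proofs of
Theorems~\ref{t:ideal} and~\ref{t:main}.
\end{proof}

\end{document}
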